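\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{remark}[lem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\asmp}[1]{$(\mathfrak{#1})$}

\begin{document}

\title[Global solutions with undamped vorticity]{Global Classical Solutions with Undamped Vorticity for Planar Partially Dissipative Multi-Fluid Systems}
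\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem in $\R^2$ for $N$ inviscid compressible fluids coupled by a convex potential energy, with friction acting on only some of them. The vorticity of each frictionless fluid violates the Kawashima condition. For distinct sound speeds, we prove that all small data give global classical solutions provided the sound waves are damped. Without rotation and under genuine nonlinearity, this condition is also necessary. No irrotationality, symmetry or low frequency assumption is made, and generic small solutions are shown to be unbounded in $H^s$. The result covers the rotating multilayer shallow water system with drag in the bottom layer alone. The proof rests on a damping estimate, without loss of derivatives, for sound waves crossing a flow whose vorticity is merely bounded.
\end{abstract}

\maketitle

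\section{Introduction}

Consider $N$ fluids in the plane, with densities $\rho=(\rho_1,\dots,\rho_N)$ and velocities $u=(u_1,\dots,u_N)$, governed by
\begin{equation}\label{sys}
\begin{cases}
\p_t\rho_j+\Div(\rho_ju_j)=0,\\
\p_tu_j+u_j\cdot\na u_j+\na h_j(\rho)+fu_j^\perp=-\kappa_ju_j,
\end{cases}\qquad j=1,\dots,N.
\end{equation}
Here $x^\perp=(-x_2,x_1)$, the constant $f\in\R$ is the Coriolis parameter, and the constants $\kappa_j\ge0$ are friction coefficients. The enthalpies are $h_j=\p W/\p\rho_j$, where $W$ is smooth on an open convex subset of $(0,\infty)^N$ and has a positive definite Hessian $H(\rho)$. Fix a constant state $\bar\rho$ in this set and put $n=\rho-\bar\rho$, $U=(n,u)$. The Cauchy problem takes the form
\begin{equation}\label{qsys}
\p_tU+\sum_{k=1}^2A^k(U)\p_{x_k}U=QU,\qquad U|_{t=0}=U_0,
\end{equation}
with a constant matrix $Q$. It is hyperbolic for small $U$, and it dissipates the energy:
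\begin{equation}\label{energy}
\frac{d}{dt}\int\Big(W(\rho)-W(\bar\rho)-h(\bar\rho)\cdot n+\frac12\sum_j\rho_j|u_j|^2\Big)dx=-\sum_j\kappa_j\int\rho_j|u_j|^2dx.
\end{equation}

For balance laws with a dissipative convex entropy, the standard sufficient condition for small data global existence is that of Shizuta and Kawashima \cite{SK}:
\begin{itemize}
\item[\asmp{K}] For no $\theta\in\mathbb S^1$ does the linearized source annihilate an eigenvector of $\sum_k\theta_kA^k(0)$.
\end{itemize}
Global existence under \asmp{K} is due to Hanouzet--Natalini \cite{HN} and Yong \cite{Y}; see \cite{BHN,BZ,CD} for decay, hypocoercivity and critical regularity. In several dimensions many physical systems violate \asmp{K}, and the question of what should replace it was raised in \cite{BHN,MN}.

The known answers mostly concern undamped modes of entropy type. Zeng \cite{Z1} treated one-dimensional thermal non-equilibrium flow. Qu and Wang \cite{QW} gave a general multidimensional theory for one undamped, linearly degenerate family whose eigenvectors do not depend on the direction $\theta$. A damped two-phase model is studied in \cite{BCT}, and systems with nonresonant nonlinearities in \cite{BN}. The other natural undamped mode of a fluid is its \emph{vorticity}, whose eigenvector turns with $\theta$. This mode puts multidimensional thermal non-equilibrium flow \cite{Z2} outside the scope of \cite{QW}, and the global results for that model assume irrotational data; see \cite{DY} and its references.

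In \eqref{sys} this obstruction appears by itself. Take $f=0$ and $\kappa_j=0$. The vector with $u_j=\theta^\perp$ and all other components zero is an eigenvector annihilated by $Q$. Its family is linearly degenerate, but it is not a passive one: already for data of size $\eps$ it carries the nonlinear dynamics of a planar ideal fluid on the time scale $1/\eps$. For incompressible fluids, global regularity follows from the transport of vorticity \cite{W,Yu}. For \eqref{sys} one must also prevent the sound waves from breaking, for all time, in a flow whose gradient has no known uniform bound. The purpose of this paper is to do so, and to determine how much of \asmp{K} is needed.

We write $\norm{\cdot}_p$ for the $L^p$ norm and $a\ls b$ for $a\le Cb$. We set
\[
\delta_j=\Div u_j,\quad\omega_j=\na^\perp\cdot u_j,\quad D_j=\p_t+u_j\cdot\na,\quad R=\diag(\rho_j),\quad\kappa=\diag(\kappa_j).
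\]
A bar denotes the value at $\bar\rho$, and $\p$ denotes any of $\p_t,\p_{x_1},\p_{x_2}$. A classical solution on $[0,T]$ is a $C^1$ solution, bounded with its first derivatives, with $\rho$ in a compact subset of the domain of $W$.

\section{Main results}

The matrix $\bar R\bar H$ is diagonalizable with positive eigenvalues. If $\bar R\bar H\zeta=c^2\zeta$ with $c>0$, then $n=\zeta$, $u_j=\pm c\zeta_j\theta/\bar\rho_j$ is a sound wave of speed $\pm c$ in the direction $\theta$. We assume the following.
\begin{itemize}
\item[\asmp{S}] The eigenvalues of $\bar R\bar H$ are distinct.
\item[\asmp{KS}] Every sound wave moves some fluid that feels friction: $\kappa\zeta\ne0$ for each eigenvector $\zeta$ of $\bar R\bar H$.
\end{itemize}
Thus \asmp{KS} is the Kawashima condition for the sound waves only. Up to $N-1$ vorticities may be undamped. Fix $\sigma=9/10$ and define
\[
\norm U_X=\norm U_2+\norm{(\na n,\delta)}_{H^\sigma}+\norm\omega_{L^2\cap L^\infty}.
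\]
This norm contains no derivative of the vorticity, and $\norm U_X\le C_s\norm U_{H^s}$ for $s>2$.

\begin{thm}\label{T1}
Assume \asmp{S} and \asmp{KS}. There are $\eps_0,C>0$ with the following property. If $s>2$, $U_0\in H^s(\R^2)$ and $\norm{U_0}_X\le\eps_0$, then \eqref{qsys} has a unique global solution $U\in C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1})$. For all $t\ge0$,
\begin{gather}
\norm{U(t)}_X+\int_t^{t+1}\norm{(\na n,\delta)(t')}_\infty\,dt'\le C\norm{U_0}_X,\label{main}\\
\log\big(e+\norm{U(t)}_{H^s}\big)\le C_s(1+t)\,e^{C_s\norm{U_0}_Xt}\log\big(e+\norm{U_0}_{H^s}\big).\label{dexp}
\end{gather}
\end{thm}

\begin{remark}
The $H^s$ norm of the data may be arbitrarily large. For example, the initial vorticity may consist of weak smoothed patches with arbitrarily sharp edges. Section \ref{app} shows that the theorem applies to the multilayer shallow water system with bottom drag, for every number of layers and every stable stratification.
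\end{remark}

The second result shows that \asmp{KS} is the right condition. The sound wave associated with $(c,\zeta)$ is genuinely nonlinear at rest exactly when
\begin{equation}\label{gnl}
W'''(\bar\rho)(\zeta,\zeta,\zeta)+3c^2\sum_j\zeta_j^3/\bar\rho_j^{\,2}\ne0.
\end{equation}

\begin{thm}\label{T2}
Assume \asmp{S} and $f=0$. Suppose that an eigenvector $\zeta$ of $\bar R\bar H$ satisfies $\kappa\zeta=0$ and \eqref{gnl}. Then for all small $\eps>0$ there are data $U_0\in C_c^\infty(\R^2)$, with $\norm{U_0}_{H^s}\le C_s\eps^{1/2}$ for every $s$, for which \eqref{qsys} has no classical solution on $[0,1/\eps]$.

Consequently, if $f=0$ and the sound waves have distinct speeds and are genuinely nonlinear, then small data global existence holds if and only if \asmp{KS} holds.
\end{thm}

The results of \cite{HN,Y,QW} come with a time-independent bound in $H^s$, $s>d/2+1$, and their proofs propagate such a bound. The third result shows that no such bound exists here.

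\begin{thm}\label{T3}
Assume \asmp{S}, \asmp{KS}, and $\kappa_j=0$ for some $j$. Let $s>2$. Then $\sup_{t\ge0}\norm{U(t)}_{H^s}=\infty$ for all data in a dense $G_\delta$ subset of the open set $\{U_0\in H^s:\norm{U_0}_X<\eps_0\}\subset H^s$.
\end{thm}

\begin{remark}
The proof uses the dimension two and the transport law \eqref{pv} for the potential vorticity. It does not cover thermal non-equilibrium flow, where a baroclinic term destroys that law.
\end{remark}

We now explain the proof of Theorem \ref{T1}. The energy and the potential vorticities bound $\norm U_2$ and $\norm\omega_{L^2\cap L^\infty}$. So the task is to damp the high frequencies of $(\na n,\delta)$ using nothing more about $\omega$. There are three difficulties.

The main one is that a sound wave of frequency $\la$ sees a velocity gradient of size up to $\eps\log\la$. For large $\la$ this exceeds the damping rate. A direct energy estimate then loses derivatives at a constant rate in time, as is usual for log-Lipschitz coefficients \cite{CL}. However, sound rays cross particle paths transversally. In the plane, a velocity gradient is determined by its divergence, its curl and one directional derivative. Hence, up to bounded terms, \emph{all of $\na u$ is a linear function of the derivative of $u$ along the ray}. The large terms can therefore be integrated along rays. We absorb them in a variable frequency cutoff, obtained by solving a transport equation in the smoothing parameter. This construction borrows ideas from controlled paths \cite{G} and from the caloric gauge \cite{Tao}. Corrected energies for Zygmund coefficients appear in \cite{CDFM}, where they prevent loss of derivatives for second order operators in the single space $H^{1/2}\times H^{-1/2}$.

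Secondly, the vorticity forces the sound waves through terms that are too rough to be treated as errors. These terms are regular along particle paths, so they do not resonate with sound. A normal form, in the spirit of \cite{Sh}, removes them.

Thirdly, the resulting estimate needs $\sigma<1$, and so does not bound $(\na n,\delta)$ in $L^\infty$. We recover this bound from Strichartz estimates on short time intervals, following \cite{BC,Tat}.

Section \ref{loc} derives a frequency-localized system for the sound waves, and Section \ref{str} analyzes its structure. Sections \ref{en} and \ref{disp} contain the energy and $L^\infty$ estimates. The theorems are proved in Section \ref{pf} and applied in Section \ref{app}. The appendices collect the local theory and the analytic tools.

\section{The frequency-localized system}\label{loc}

In Sections \ref{loc}--\ref{disp} we assume \asmp{S} and \asmp{KS}, and $U\in C([0,T];H^s)$, $s>2$, is a solution for which
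\begin{equation}\label{apriori}
\eps:=\sup_{0\le t\le T}\norm{U(t)}_X
\end{equation}
is sufficiently small. Constants do not depend on $T$, $s$ or the $H^s$ norm of $U$.

\subsection{Basic bounds}
From \eqref{sys},
\[
D_jn_j=-\rho_j\delta_j,\qquad D_ju_j=-\na h_j-fu_j^\perp-\kappa_ju_j,\qquad D_j\omega_j=-(\omega_j+f)\delta_j-\kappa_j\omega_j.
\]
We have $H^\sigma\subset L^8$, $W^{1,8}\subset C^{3/4}$ and $H^{1+\sigma}\cdot H^\sigma\subset H^\sigma$. The div-curl estimate therefore gives
\begin{equation}\label{basic}
\norm U_{C^{3/4}}+\norm{\p U}_{L^2\cap L^8}+\norm{D_j\omega_j}_{L^2\cap L^8}+\norm{D_j(n_j,u_j)}_{H^\sigma}\ls\eps.
\end{equation}

\begin{lem}\label{cons}
On $[0,T]$ one has $\norm U_2\ls\norm{U_0}_2$ and $\norm\omega_{L^2\cap L^\infty}\ls\norm{U_0}_X+\sup_{[0,T]}\norm{\na n}_{H^\sigma}$.
\end{lem}
\begin{proof}
The first bound follows from \eqref{energy}. The potential vorticity $q_j=(\omega_j+f)/\rho_j-f/\bar\rho_j$ satisfies
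\begin{equation}\label{pv}
D_jq_j+\kappa_jq_j=-\kappa_jfn_j/(\rho_j\bar\rho_j).
\end{equation}
The flow of $u_j$ transports the measure $\rho_j\,dx$, and $\int_0^t\kappa_je^{-\kappa_jt'}dt'\le1$. Hence $\norm{q_j(t)}_p\ls\norm{q_j(0)}_p+\sup_{[0,T]}\norm n_p$ for $p=2,\infty$. Finally, $\omega_j=\rho_jq_j+fn_j/\bar\rho_j$ and $\norm n_\infty\ls\norm n_2+\norm{\na n}_{H^\sigma}$.
\end{proof}

\subsection{Regularized coefficients}
For a symbol $\mathfrak p(x,\eta)$ and $\la\ge1$, let
\[
\Op_\la(\mathfrak p)g(x)=(2\pi)^{-2}\int e^{ix\cdot\xi}\,\mathfrak p(x,\xi/\la)\,\hat g(\xi)\,d\xi.
\]
A symbol is $O(M)$ if it and each of its $\eta$-derivatives are $\ls M$, uniformly in $(x,\eta)$. An operator is $O(M)$ if its norm on $L^2$ is $\ls M$.

Take a smooth radial $\psi$ equal to $1$ for $|\eta|\le1$ and to $0$ for $|\eta|\ge2$. Put $\chi(\eta)=\psi(\eta)-\psi(2\eta)$, $P_\la=\Op_\la(\chi)$, and $g_\nu=\Op_\nu(\psi)g$ for real $\nu\ge1$. From now on $\la\ge64$ is dyadic. Define
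\[
K(t)=\eps+\sum_{\la\ge64}\norm{P_\la(\la n,\delta)(t)}_\infty.
\]
This function is bounded on $[0,T]$ because $s>2$, and $\norm{(\na n,\delta,\omega)}_\infty\ls K$.

\begin{lem}\label{coef}
For $\nu\ge1$ and $k=0,1,2$,
\begin{gather}
\norm{(\p n_\nu,\delta_\nu,\omega_\nu)}_\infty+\norm{(\p_t+u_{j,\nu}\cdot\na)u_{j,\nu}}_\infty\ls K,\label{c1}\\
\norm{\p U_\nu}_\infty\ls\min\{\eps\nu^{1/4},K\log2\nu\},\qquad\norm{\na\p U_\nu}_\infty\ls K\nu,\label{c2}\\
\norm{\na^k\p_\nu U_\nu}_\infty\ls\nu^{k-2}\min\{\eps\nu^{1/4},K\},\qquad\norm{U-U_\nu}_\infty\ls K/\nu.\label{c3}
\end{gather}
\end{lem}
\begin{proof}
Since $\Delta u_j=\na\delta_j+\na^\perp\omega_j$, we have $\norm{\Op_\nu(m)\na U}_\infty\ls K$ for each $m\in C_c^\infty(\R^2\setminus0)$. With \eqref{basic}, Bernstein's inequality and dyadic summation, this gives all bounds without a time derivative, and also $\norm{\p_tU_\nu}_\infty\ls\eps\nu^{1/4}$. The equations give $\norm{(\p_tn,D_ju_j)}_\infty\ls K$. If $k_\nu$ is the kernel of $\Op_\nu(\psi)$, then
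\[
|(u_j\cdot\na u_j)_\nu-u_{j,\nu}\cdot\na u_{j,\nu}|(x)\le\int|k_\nu(x-x')|\,|u_j(x')-u_{j,\nu}(x)|\,|\na u_j(x')|\,dx'\ls\eps^2\nu^{-3/4}\nu^{1/4}.
\]
This proves \eqref{c1}. The functions in \eqref{c1} have spectrum in $|\xi|\le4\nu$, so their gradients are $\ls K\nu$. The remaining bounds in \eqref{c2} follow.
\end{proof}

\subsection{Localization}
Write $\Op=\Op_\la$ and $\mathcal C=\{1/4\le|\eta|\le4\}$. Take a smooth $\tilde\chi$ equal to $1$ for $1/8\le|\eta|\le8$ and supported in $1/16\le|\eta|\le16$. Set
\[
g_<=g_{\la/64},\qquad g_>=g-g_<,\qquad\tilde g=\Op(\tilde\chi)g.
\]
We write $g\equiv g'$ if the Fourier transform of $g-g'$ vanishes on $\la\mathcal C$. Comparing spectra gives
\begin{equation}\label{para}
gg'\equiv g_<\tilde g'+g_>g'\equiv g_<\tilde g'+\tilde gg'_<+g_>g'_>.
\end{equation}

For a family of functions indexed by $\la$, the notation $G=\cO(M)$ means
\[
\norm{G(t)}_2\ls M\la^{-\sigma}d_\la(t),\qquad\sum_\la d_\la(t)^2\le1,
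\]
where $d_\la$ may change at each occurrence. Since $0<\sigma<1$, the bound $\norm g_{H^\sigma}\ls\eps$ implies that $g_>$, $\tilde g$ and $\la^{-1}\na g_<$ are $\cO(\eps)$. Likewise $\norm{\na g}_{H^\sigma}\ls\eps$ implies $\la g_>=\cO(\eps)$. We call $G$ \emph{admissible} if
\[
G=\cO\big((K+\la^{-1/20})\eps\big).
\]
In particular,
\begin{equation}\label{adm}
\norm G_2\ls\la^{-1}(1+K\log\la)\eps\quad\Longrightarrow\quad G\text{ is admissible}.
\end{equation}

The unknown describing sound at frequency $\la$ is $y=(\la\tilde n,-i\tilde\delta)\in\mathbb C^{2N}$. It is $\cO(\eps)$. With $\theta=\eta/|\eta|$, define
\begin{gather*}
\cA(U,\eta)=\begin{pmatrix}\diag(u_j\cdot\eta)&R\\|\eta|^2H(\rho)&\diag(u_j\cdot\eta)\end{pmatrix},\qquad B_0=\begin{pmatrix}0&0\\0&\kappa\end{pmatrix},\\
B=B_0+\begin{pmatrix}0&0\\0&\diag\big(2\theta\cdot(\theta\cdot\na)u_{j,<}\big)\end{pmatrix}.
\end{gather*}
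Symbols depending on $U$ are evaluated at $U_<(t,x)$ unless stated otherwise. Inside $\Op$, symbols without compact support in $\eta$ are multiplied by a fixed real cutoff in $C_c^\infty(\R^2\setminus0)$ equal to $1$ for $1/32\le|\eta|\le32$.

\begin{prop}\label{local}
There is an admissible $G$ such that
\begin{equation}\label{yeq}
\p_ty+i\la\Op(\cA)y+\Op(B)y\equiv\sum_{j=1}^NF_j+G.
\end{equation}
Each $F_j$ has spectrum in $\la/32\le|\xi|\le32\la$, and
\begin{equation}\label{slow}
\norm{F_j}_{L^2\cap L^4}\ls\eps,\qquad\la^{-1}(\p_t+u_{j,<}\cdot\na)F_j\ \text{ is admissible}.
\end{equation}
\end{prop}
\begin{proof}
Fix $j$ and omit it where possible. Split $u_>=v+w$, where $v=\na^\perp\Delta^{-1}\omega_>$ and $w=\na\Delta^{-1}\delta_>$. Then $\tilde u=\tilde v+\tilde w$, $\la w=\cO(\eps)$ and $\norm{u_>}_\infty\ls K/\la$. We claim that
\begin{equation}\label{vort}
\norm\Gamma_{L^2\cap L^\infty}+\norm{D\Gamma}_{L^2\cap L^4}\ls\eps\qquad\text{for }\Gamma\in\{\la v,\ \la\tilde v,\ \na\tilde v,\ \tilde\omega\}.
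\end{equation}
By \eqref{basic} and \eqref{comm}, this bound holds for $\Op_{\la'}(m)\omega$ with $m\in C_c^\infty$, uniformly in $\la'$. The last three functions have this form. The first is a sum of such functions over dyadic $\la'\ge\la/32$, with weights $\la/\la'$. This proves the claim.

\emph{The mass equation.} By \eqref{para},
\[
u\cdot\na n+\rho\delta\equiv u_<\cdot\na\tilde n+\rho_<\tilde\delta+\tilde v\cdot\na n_<+\big(\tilde w\cdot\na n_<+u_>\cdot\na n_>+n_>\delta\big).
\]
Estimate $\na n_<$, $u_>$ and $\delta$ in $L^\infty$. Then $\la$ times the bracket is admissible. So, modulo admissible terms,
\begin{equation}\label{eq1}
(\p_t+u_<\cdot\na)\la\tilde n+\la\rho_<\tilde\delta\equiv F':=-\la\tilde v\cdot\na n_<.
\end{equation}

\emph{The divergence equation.} This reads $\p_t\delta+\Div(u\cdot\na u)+\Delta h_j+\kappa_j\delta=f\omega$. By \eqref{para},
\[
\Div(u\cdot\na u)\equiv u_<\cdot\na\tilde\delta+2\tr(\na u_<\na\tilde u)+\tilde u\cdot\na\delta_<+\Op(\tilde\chi)\big(\Div\Div(u_>\otimes u_>)-\Div(\delta_>u_>)\big).
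\]
The terms containing $\delta_<$ and $\delta_>$ are admissible, because $\norm{(\tilde u,u_>)}_\infty\ls K/\la$. Replacing $u_>\otimes u_>$ by $v\otimes v$ costs $C\la^2\norm{(u_>,v)}_\infty\norm w_2$, which is admissible too. Next,
\[
\Delta h_j\equiv\sum_k\Div\big((H_{jk})_<\na\tilde n_k\big)+\sum_k\Op(\tilde\chi)\Div\big((H_{jk})_>\na n_k\big).
\]
Here $\la H_>=\cO(\eps)$, $\norm{\na H_<}_\infty\ls K$ and $\norm{H_<-H(\rho_<)}_\infty\ls K/\la$. Thus, modulo admissible terms,
\begin{equation}\label{eq2}
(\p_t+u_<\cdot\na+\kappa_j)\tilde\delta+\sum_kH_{jk}(\rho_<)\Delta\tilde n_k+2\tr\big(\na u_<\na^2\Delta^{-1}\tilde\delta\big)\equiv F'',
\end{equation}
where
\[
F''=f\tilde\omega-2\tr(\na u_<\na\tilde v)-\Op(\tilde\chi)\Div\Div(v\otimes v).
\]
Let $F_j$ have entries $F'$ and $-iF''$ in positions $j$ and $N+j$, and zeros elsewhere. Then \eqref{eq1}--\eqref{eq2} give \eqref{yeq}. The statement on the spectrum is clear, and \eqref{vort} gives the first bound in \eqref{slow}.

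\emph{The material derivative of $F_j$.} For $g=n_j$ or $u_j$,
\[
D\p_{x_k}g_<=\p_{x_k}(Dg)_<-(\p_{x_k}u\cdot\na g)_<+[u\cdot\na,\Op_{\la/64}(\psi)]\p_{x_k}g.
\]
By \eqref{basic} and \eqref{comm}, the first term is $\la\,\cO(\eps)$ and the others have $L^2$ norm $\ls\eps^2$. For $\Gamma$ as in \eqref{vort} we also have $\norm{D\Gamma}_4\norm{\na g_<}_4\ls\eps^2$. Hence $\la^{-1}D(\Gamma\na g_<)$ is admissible. This handles $F'$ and the second term of $F''$.

The last term of $F''$ has the form $\Op(m)(\la v\otimes\la v)$ with $m\in C_c^\infty$. By \eqref{vort} and \eqref{comm}, its derivative along $D$, like $D\tilde\omega$, has $L^2$ norm $\ls\eps$. Finally, $\norm{u_>\cdot\na F_j}_2\ls K\eps$. Now \eqref{adm} completes the proof of \eqref{slow}.
\end{proof}

\section{Structural analysis}\label{str}

\subsection{The sound modes}
The matrix $\cA(U,\eta)$ is similar to $|\eta|\cA(U,\theta)$. At $U=0$ its eigenvalues are $\pm c|\eta|$. Corresponding right and left eigenvectors, with $lr=1$, are
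\[
r=\begin{pmatrix}\zeta/|\eta|\\\pm c\bar R^{-1}\zeta\end{pmatrix},\qquad
l=\frac{\big(|\eta|(\bar R^{-1}\zeta)^T,\ \pm\zeta^T/c\big)}{2\,\zeta\cdot\bar R^{-1}\zeta}.
\]
By \asmp{S}, for small $U$ these extend to real simple eigenvalues $\tau_\alpha(U,\eta)$ and real eigenvectors $r_\alpha,l_\alpha$, $\alpha=1,\dots,2N$. They are smooth for $\eta\ne0$, and $\sum_\alpha r_\alpha l_\alpha=I$. By \asmp{KS}, the constants
\begin{equation}\label{gamma}
\gamma_\alpha:=l_\alpha(0,\eta)B_0r_\alpha(0,\eta)=\frac{\sum_j\kappa_j\zeta_j^2/\bar\rho_j}{2\sum_j\zeta_j^2/\bar\rho_j}
\end{equation}
are positive. For small $U$ the fluids are subsonic:
\begin{equation}\label{subsonic}
|\tau_\alpha-u_j\cdot\eta|\gtrsim|\eta|,\qquad|\na_\eta\tau_\alpha-u_j|\gtrsim1.
\end{equation}

\subsection{The velocity gradient along rays}
Fix $\alpha$ and omit it. The derivative along rays, at fixed $\eta$, is
\[
\cV=\p_t+\na_\eta\tau(U_<,\eta)\cdot\na_x.
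\]

\begin{lem}\label{ray}
There is a smooth family of linear maps $L(U,\eta)$ such that, on any fixed annulus in $\eta$,
\[
\na u_<=L(U_<,\eta)\,\cV u_<+O(K).
\]
\end{lem}
\begin{proof}
For $b\in\R^2\setminus0$, consider the map $M\mapsto(Mb,\tr M,M_{21}-M_{12})$ from $2\times2$ matrices to $\R^4$. It is injective, since a nonzero symmetric traceless $2\times2$ matrix is invertible. So it has an inverse that is smooth in $b$. Apply this with $M=\na u_{j,<}$ and $b=\na_\eta\tau-u_{j,<}$, using \eqref{subsonic}. By \eqref{c1}, $Mb=\cV u_{j,<}+O(K)$, and the other two entries are $O(K)$.
\end{proof}

\subsection{A frequency cutoff adapted to the flow}
Let $u^m$, $m=1,\dots,2N$, be the scalar components of $u$.

\begin{lem}\label{amp}
Let $T_m(U)=b_m(U,\eta)\cdot\na_\eta+\beta_m(U,\eta)$ be fixed operators with smooth real coefficients, compactly supported in $\eta$. For small $\eps$ there is a symbol $a(t,x,\eta)$, supported in $\eta\in\mathcal C$, such that
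\begin{gather}
\p a+\sum_m(\p u^m_<)\,T_m(U_<)a=O(\eps)\qquad\text{for }\p=\p_t,\p_{x_1},\p_{x_2},\label{a1}\\
a-\chi=O(\eps),\qquad\p a=O\big(\min\{\eps\la^{1/4},K\log\la\}\big),\qquad\na_x^2a=O(K\la).\label{a2}
\end{gather}
\end{lem}
\begin{proof}
For $\nu\ge1$ put
\[
\cT=\sum_m(\p_\nu u_\nu^m)T_m(U_\nu),\qquad\cT_\p=\sum_m(\p u_\nu^m)T_m(U_\nu).
\]
With $(t,x)$ as parameters, solve the linear transport equation in $(\nu,\eta)$
\[
(\p_\nu+\cT)a=0,\qquad a|_{\nu=1}=\chi.
\]
By \eqref{c3}, the coefficients of $\cT$ are $O(\eps\nu^{-7/4})$, which is integrable in $\nu$. Hence the solution operator is bounded on every $C^k(\R^2_\eta)$, uniformly in $\nu$, and the characteristics move by $O(\eps)$. Thus $a-\chi=O(\eps)$, and $a$ is supported in $\mathcal C$.

The defect $E=(\p+\cT_\p)a$ satisfies $E|_{\nu=1}=\cT_\p\chi=O(\eps)$ and
\[
(\p_\nu+\cT)E=\big((\p_\nu\cT_\p)-(\p\cT)+[\cT,\cT_\p]\big)a.
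\]
The terms containing $\p\p_\nu u_\nu$ cancel. Every remaining term contains one factor $\p_\nu U_\nu$ and one factor $\p U_\nu$. By \eqref{c2}--\eqref{c3}, the right side is $O(\eps^2\nu^{-3/2})$, which is again integrable. Therefore $E=O(\eps)$ for all $\nu$, and $\p a=E-\cT_\p a=O(\min\{\eps\nu^{1/4},K\log2\nu\})$.

Finally, differentiating twice gives, schematically,
\[
(\p_\nu+\cT)\na_x^2a=-(\na_x^2\cT)a-2(\na_x\cT)\na_xa.
\]
By Lemma \ref{coef}, the coefficients of $\na_x^2\cT$ are $O(K)$ and those of $\na_x\cT$ are $O(\eps\nu^{-3/4})$. The right side is thus $O(K)$, and $\na_x^2a=O(K\nu)$. Take $\nu=\la/64$.
\end{proof}

\section{Energy estimates for the sound waves}\label{en}

For a fixed mode $\alpha$, set
\[
\mu=\tfrac12\na_x\cdot\na_\eta\tau,\qquad\cL=\p_t+i\la\Op(\tau)+\Op(\mu)+\gamma,\qquad z^0=\Op\big(\chi\,l(0,\cdot)\big)y.
\]
Since $\Op(\chi)y=\sum_\alpha\Op(\tilde\chi r_\alpha(0,\cdot))z^0_\alpha$, we have
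\begin{equation}\label{equiv}
\norm{P_\la(\la n,\delta)}_p\approx\sum_\alpha\norm{z^0_\alpha}_p,\qquad p=2,\infty.
\end{equation}
The next proposition corrects $z^0$ so that all logarithmic and rough terms disappear.

\begin{prop}\label{good}
For each $\alpha$ and $\la$ there is a scalar function $z=z_{\alpha,\la}$ such that $\cL z$ is admissible,
\begin{equation}\label{close}
z-z^0=\cO\big((\eps+\la^{-1/20})\eps\big),\qquad\norm{z-z^0}_\infty\ls\eps\norm y_\infty+\eps\la^{-1/2},
\end{equation}
and
\begin{equation}\label{damp}
\frac d{dt}\norm z_2+\gamma\norm z_2\ls(K+\la^{-1/20})\,\eps\,\la^{-\sigma}d_\la.
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: choice of the cutoff.} For a real symbol $a=O(1)$ supported in $\mathcal C$, consider the row symbol
\[
\Sigma=\cV(al)-\na_\eta(al)\cdot\na_x\cA+al(\mu+\gamma-B).
\]
By the chain rule, $\Sigma-(\cV a)l-al(\gamma-B_0)$ is bilinear in $\p U_<$ and $(a,\na_\eta a)$, with real coefficients smooth in $(U_<,\eta)$. By \eqref{c1} we may drop $\p n_<$ and replace $\p_tu_{j,<}$ by $-u_{j,<}\cdot\na u_{j,<}$, with an error $O(K)$. Thus
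\[
\Sigma=(\cV a)l+\Phi+O(K),\qquad\Phi=al(\gamma-B_0)+\Phi_1,
\]
where $\Phi_1$ is bilinear in $\na u_<$ and $(a,\na_\eta a)$, with coefficients of the same kind. By \eqref{gamma}, $l(\gamma-B_0)r=O(\eps)$. Lemma \ref{ray} then gives
\[
\Phi r=\sum_m(\cV u^m_<)\,T_m(U_<)a+O(K).
\]
The operators $T_m$ depend only on the system and on $\alpha$. After cutting them off away from $\mathcal C$, they are as in Lemma \ref{amp}. Choose $a$ by that lemma. Then \eqref{a1} yields $\cV a+\Phi r=O(K)$.

Next put $\Psi=i\sum_{\beta\ne\alpha}(\tau-\tau_\beta)^{-1}\Phi r_\beta l_\beta$, so that $i\Psi(\tau-\cA)=-\Phi(I-rl)$. We obtain the key cancellation
\begin{equation}\label{cancel}
\Sigma+i\Psi(\tau-\cA)=(\cV a+\Phi r)l+O(K)=O(K).
\end{equation}
The symbol $\Psi$ is supported in $\mathcal C$. By \eqref{c2} and \eqref{a2},
\begin{equation}\label{sizes}
\begin{gathered}
\Psi,\ \mu,\ B=O\big(1+\min\{\eps\la^{1/4},K\log\la\}\big),\\
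\p\Psi,\ \na_xB,\ \na_x\mu,\ \na_x^2(al),\ \na_x^2\cA,\ \na_x^2\tau=O(K\la).
\end{gathered}
\end{equation}

\emph{Step 2: conjugation.} Let $\Xi=al+\la^{-1}\Psi$. The operator $\Op(\Xi)$ is $O(1)$ and annihilates every $g\equiv0$. Hence \eqref{yeq} gives
\[
\cL\Op(\Xi)y=\mathcal Ry+\Op(\Xi)\Big(\sum_jF_j+G\Big),
\]
where
\[
\mathcal R=\Op(\p_t\Xi)+i\la\big(\Op(\tau)\Op(\Xi)-\Op(\Xi)\Op(\cA)\big)+(\Op(\mu)+\gamma)\Op(\Xi)-\Op(\Xi)\Op(B).
\]
For the part $al$ of $\Xi$, apply \eqref{comp2} to the terms with the factor $\la$, and \eqref{comp1} to the other products. Since $l\cA=\tau l$, the terms of order $\la$ cancel. By \eqref{sizes} the result is $\Op(\Sigma)+O(K)$.

For the part $\la^{-1}\Psi$, the time derivative is $O(K)$. By \eqref{comp1}, the terms with the factor $\la$ give $\Op(i\Psi(\tau-\cA))+O(K)$. The last two products are $O(\la^{-1}\la^{1/4}\la^{1/4})$. So \eqref{cancel} shows that $\mathcal R=O(K+\la^{-1/2})$, and $\mathcal Ry$ is admissible. Also $\la^{-1}\Op(\Psi)F_j$ is admissible by \eqref{adm}. Consequently
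\begin{equation}\label{step2}
\cL\Op(\Xi)y-\sum_j\Op(al)F_j\quad\text{is admissible}.
\end{equation}

\emph{Step 3: removal of the vortical sources.} By \eqref{subsonic}, the symbol $g_j=al/(\tau-u_{j,<}\cdot\eta)$ is $O(1)$, and $\p g_j=O(K\log\la)$. Since $u_{j,<}\cdot\na F_j=i\la\Op(u_{j,<}\cdot\eta)F_j$,
\begin{align*}
\frac1{i\la}\cL\Op(g_j)F_j={}&\big(\Op(\tau)\Op(g_j)-\Op(g_j)\Op(u_{j,<}\cdot\eta)\big)F_j\\
&+\frac1{i\la}\Op(g_j)(\p_t+u_{j,<}\cdot\na)F_j\\
&+\frac1{i\la}\big(\Op(\p_tg_j)+(\Op(\mu)+\gamma)\Op(g_j)\big)F_j.
\end{align*}
By \eqref{comp1}, the operator in the first line is $\Op(al)+O(\la^{-1}K\log\la)$. By \eqref{slow} and \eqref{adm}, the whole right side equals $\Op(al)F_j$ up to an admissible term. In view of \eqref{step2}, $\cL z$ is admissible for
\[
z=\Op(\Xi)y-\frac1{i\la}\sum_j\Op(g_j)F_j.
\]
By \eqref{kernel}, for $p=2,\infty$,
\[
\norm{z-z^0}_p\ls(\eps+\la^{-3/4})\norm y_p+\la^{-1}\sum_j\norm{F_j}_p.
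\]
Bernstein's inequality gives $\norm y_\infty\ls\eps\la^{1/10}$ and $\norm{F_j}_\infty\ls\eps\la^{1/2}$. This proves \eqref{close}. In particular $z=\cO(\eps)$.

\emph{Step 4: the energy inequality.} The symbols $\tau$ and $\mu$ are real. By \eqref{adj}, \eqref{sizes} and the definition of $\mu$, the self-adjoint part of $i\la\Op(\tau)+\Op(\mu)$ is $O(K)$. Therefore $\frac d{dt}\norm z_2+\gamma\norm z_2\ls K\norm z_2+\norm{\cL z}_2$, which gives \eqref{damp}.
\end{proof}

\section{$L^\infty$ estimates for the sound waves}\label{disp}

\begin{prop}\label{Kbound}
For every interval $I\subset[0,T]$ of length at most one, $\int_IK\,dt\ls\eps$.
\end{prop}
\begin{proof}
Comparing $U$ with $U_\nu$ for $\nu=|t-t'|^{-1}$, we obtain from \eqref{basic} and \eqref{c2} that, for $t,t'\in I$,
\begin{equation}\label{holder}
|U(t,x)-U(t',x')|\ls\eps(|t-t'|+|x-x'|)^{3/4}.
\end{equation}
The same then holds for $U_<$.

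Fix $\alpha,\la$ and put $\ell=\la^{-4/7}$, so that $\la\ell^{3/4}=\ell^{-1}$. Let $J\subset I$ be an interval of length at most $\ell$, with left endpoint $t_0$. For $k\in\mathbb Z^2$ put $\varphi_k(x)=\psi(x/\ell-k)$. These functions have bounded overlap, and at each point one of them equals $1$. Let $\tau^k(\eta)=\tau(U_<(t_0,\ell k),\eta)$. Then
\begin{align*}
G_k&:=\big(\p_t+i\la\Op(\tau^k)\big)(\varphi_kz)\\
&=\varphi_k(\cL z-\Op(\mu)z-\gamma z)+i\la[\Op(\tau^k),\varphi_k]z+i\la\varphi_k\Op(\tau^k-\tau)z.
\end{align*}
We have $\sum_k|\varphi_k(x)-\varphi_k(x')|\ls|x-x'|/\ell$. By \eqref{holder}, $\tau^k-\tau=O(\ell^{3/4})$ on $J\times\operatorname{supp}\varphi_k$. So the kernel bounds of Lemma \ref{calc} show that the absolute values of the last two terms, summed over $k$, are at most $C\ell^{-1}\la^2\langle\la\,\cdot\rangle^{-3}*|z|$. Also $\mu=O(\la^{1/4})$. Hence
\[
\Big(\sum_k\norm{G_k(t)}_2^2\Big)^{1/2}\ls\norm{\cL z(t)}_2+\ell^{-1}\norm{z(t)}_2.
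\]
Apply Lemma \ref{stri} to each $\varphi_kz$. The kernel of the commutator also gives
\[
\norm{[\varphi_k,\Op(\tilde\chi)]z}_\infty\ls\ell^{-1}\norm z_2\le\la^{3/4}\norm z_2.
\]
Bounding the supremum over $k$ by the square sum and using Minkowski's inequality, we find
\[
\norm{\Op(\tilde\chi)z}_{L^4(J;L^\infty)}\ls\la^{3/4}\big(\norm z_{L^\infty(I;L^2)}+\norm{\cL z}_{L^1(I;L^2)}\big)\ls\la^{3/4-\sigma}\eps\Big(1+\int_IK\Big).
\]
Covering $I$ by $O(\ell^{-1})$ such intervals costs a factor $\ell^{-1/4}=\la^{1/7}$. Since $\frac34+\frac17-\frac9{10}=-\frac1{140}$,
\[
\int_I\norm{\Op(\tilde\chi)z}_\infty\,dt\ls\la^{-1/140}\eps\Big(1+\int_IK\Big).
\]
Now $z^0=\Op(\tilde\chi)z^0$ and $\sum_\la\norm y_\infty\ls K$. Summing over $\alpha$ and $\la$ with the help of \eqref{equiv} and \eqref{close} gives $\int_IK\ls\eps+\eps\int_IK$. The integral is finite and $\eps$ is small, so the claim follows.
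\end{proof}

\section{Proof of the theorems}\label{pf}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $U$ be the local solution of Appendix \ref{lwp}, and suppose that the number $\eps$ in \eqref{apriori} is small. For dyadic $\Lambda\ge64$ set
\[
Z(t)^2=\sum_{\la\ge\Lambda}\sum_\alpha\la^{2\sigma}\norm{z_{\alpha,\la}(t)}_2^2,\qquad\gamma_0=\min_\alpha\gamma_\alpha>0.
\]
Integrate \eqref{damp}, and use Minkowski's inequality and Proposition \ref{Kbound}. This gives
\[
Z(t)\le Z(0)+C\eps\int_0^te^{-\gamma_0(t-t')}\big(K(t')+\Lambda^{-1/20}\big)dt'\le Z(0)+C(\eps+\Lambda^{-1/20})\eps.
\]
We apply \eqref{equiv} and \eqref{close} at times $0$ and $t$, and bound the frequencies below $\Lambda$ by the $L^2$ estimate of Lemma \ref{cons}. Then
\[
\norm{(\na n,\delta)(t)}_{H^\sigma}\ls\Lambda^2\norm{U_0}_X+(\eps+\Lambda^{-1/20})\eps.
\]
Adding both bounds of Lemma \ref{cons}, we obtain
\[
\eps\le C\Lambda^2\norm{U_0}_X+C(\eps+\Lambda^{-1/20})\eps,
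\]
with $C$ independent of $\Lambda$. Fix $\Lambda$ with $C\Lambda^{-1/20}\le1/4$. There is then a fixed $\eps_1>0$ such that $\eps\le\eps_1$ implies $\eps\le2C\Lambda^2\norm{U_0}_X$. The function $\norm{U(t)}_X$ is continuous. So for small $\eps_0$ this bound holds throughout the interval of existence. With Proposition \ref{Kbound}, it gives \eqref{main} there.

It remains to bound the $H^s$ norm. By \eqref{c2}, for all $\nu\ge1$,
\[
\norm{\na U}_\infty\le CK\log2\nu+C_s\nu^{2-s}\norm U_{H^s}.
\]
As in \cite{BKM}, choose $\nu^{s-2}=e+\norm U_{H^s}$. Then \eqref{Hs} yields
\[
\frac d{dt}\log(e+E_s)\le C_s\big(1+K\log(e+E_s)\big).
\]
Since $\int_0^tK\ls(1+t)\norm{U_0}_X$, Gronwall's inequality gives \eqref{dexp}. The $H^s$ norm is thus bounded on bounded time intervals, while $\norm U_\infty$ stays small. Hence the solution is global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
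We first study plane waves by John's decomposition \cite{J}. In this proof $\eps$ is the amplitude of the data. Solutions depending only on $x=x_1$, with velocities along that axis, satisfy the $2N\times2N$ system
\[
\p_tU+\cA(U)\p_xU+B_0U=0,\qquad\cA(U)=\cA(U,(1,0))=\mathsf JE''(U).
\]
Here $E=W+\frac12\sum_j\rho_ju_j^2$ and $\mathsf J=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. Normalize the $r_\alpha(0)$ to be orthonormal for $E''(0)=\diag(\bar H,\bar R)$. Label them so that $r_1(0)$ is parallel to $(\zeta,c\bar R^{-1}\zeta)$.

Differentiating $E''r_1=\tau_1\mathsf Jr_1$ along $r_1$ gives $E'''(r_1,r_1,r_1)=(\na_U\tau_1\cdot r_1)\,r_1\cdot\mathsf Jr_1$. So \eqref{gnl} says that $g:=-\na_U\tau_1(0)\cdot r_1(0)\ne0$. We choose the sign of $r_1$ so that $g>0$.

The matrix $b_{\alpha\beta}=l_\alpha(0)B_0r_\beta(0)$ is symmetric and nonnegative. Hence its row and column $\alpha$ vanish whenever $b_{\alpha\alpha}=0$. This is the case for $\alpha=1$, since $\kappa\zeta=0$. Write $\p_xU=\sum_\alpha w_\alpha r_\alpha(U)$ and $w'=(w_\alpha)_{\alpha\ne1}$. Differentiate the system and use
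\[
(\p_t+\tau_\alpha\p_x)U=\sum_\beta(\tau_\alpha-\tau_\beta)w_\beta r_\beta-B_0U.
\]
This gives
\begin{equation}\label{john}
\p_tw_\alpha+\p_x(\tau_\alpha w_\alpha)+\sum_\beta b_{\alpha\beta}w_\beta=G_\alpha,\qquad|G_\alpha|\ls|w|\,(|w'|+|U|).
\end{equation}

Take the data $\eps\phi(x)r_1(0)$, where $\phi\in C_c^\infty(\R)$, $\norm\phi_2+\norm{\phi'}_1\le1$ and $\phi'(0)=M$. The number $M$ will be large, and $\eps$ is small depending on $\phi$. Let
\[
\cN=\sup_{[0,T]}\big(\norm U_2+\norm{w_1}_1+\norm{w'}_2+\norm{w'}_\infty\big).
\]
At $T=0$ we have $\cN\ls\eps$. Here and below, constants are independent of $\phi$. Suppose that $\cN$ is small and $T\cN\le1$. Then $\norm U_\infty\ls\cN$ and $\norm{G_\alpha}_1\ls\cN^2$. From \eqref{john}, $\frac d{dt}\norm{w_1}_1\ls\cN^2$ and $\frac d{dt}\norm{w'}_2^2\ls\cN^3$. With the energy identity, this gives
\begin{equation}\label{int}
\norm U_2+\norm{w_1}_1+\norm{w'}_2\ls m:=\eps+\cN(T\cN)^{1/2}+\cN^2.
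\end{equation}

Let $x_\alpha(t)$ be an $\alpha$-characteristic and let $\beta\ne\alpha$. By \eqref{john} and \eqref{int},
\[
\frac d{dt}\int_0^1(1-x)|w_\beta|(t,x_\alpha(t)+x)\,dx=\big((\tau_\beta-\tau_\alpha)|w_\beta|\big)(t,x_\alpha(t))+O(m).
\]
So the integral of $|w_\beta|$ along $x_\alpha$, over a time interval of length at most one, is $\ls m$. For $\alpha\ne1$, along $x_\alpha$,
\[
\dot w_\alpha+b_{\alpha\alpha}w_\alpha=-\sum_{\beta\ne\alpha}b_{\alpha\beta}w_\beta+O(\cN|w_1|+\cN^2).
\]
If $b_{\alpha\alpha}>0$, it follows that $|w_\alpha|\ls m$. If $b_{\alpha\alpha}=0$, the sum vanishes and $|w_\alpha|\ls\eps+(1+T)(\cN m+\cN^2)$. Altogether $\cN\ls\eps+\cN(T\cN)^{1/2}+\cN^2$. By continuity there are $C_0$ and $c_0\in(0,1)$, independent of $\phi$, such that $\cN\le C_0\eps$ as long as the solution exists and $T\le c_0/\eps$.

Along the $1$-characteristic issuing from $x=0$,
\[
\dot w_1=(g+O(\eps))w_1^2+O(\eps|w_1|+\eps^2),\qquad w_1(0)\ge M\eps/2.
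\]
Fix $M$ so large that $\dot w_1\ge gw_1^2/2$ whenever $w_1\ge M\eps/2$, and that $4/(gM)<c_0$. The lifespan $T_*$ of the plane wave is then less than $c_0/\eps$. Since $U$ stays small, $\norm{\p_xU}_\infty$ is unbounded on $[0,T_*)$.

Finally, multiply the data by a smooth cutoff function of $\eps x_2$ equal to $1$ for $|\eps x_2|\le C_*+1$, where $C_*$ is the speed in Lemma \ref{speed}. The new data are compactly supported and are $O(\eps^{1/2})$ in each $H^s(\R^2)$. By that lemma, a classical solution on $[0,1/\eps]$ would agree with the plane wave near the line $x_2=0$ for $t<T_*$. Its gradient would be unbounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We combine Koch's transport argument \cite{Ko} with Baire's theorem; for related growth results in ideal fluids see \cite{DEJ}. Say $\kappa_1=0$. Let $\mathcal U$ be the open set in the statement, and let
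\[
\mathcal F_M=\Big\{U_0\in\mathcal U:\ \sup_t\norm{U(t)}_{H^s}\le M\Big\}.
\]
By \eqref{dexp} and \eqref{L2}, the map $U_0\mapsto U(t)$ is continuous from $\mathcal U$ to $L^2$. So $\mathcal F_M$ is closed in $\mathcal U$, and it suffices to show that its interior is empty.

Suppose that $\mathcal F_M$ contains a closed ball of radius $2b$. We may assume that its center $V_0$ lies in $C_c^\infty$ and that $b$ is small. Let $U_0\in C_c^\infty$ with $\norm{U_0}_{H^s}\le2b$. Given $t$, take $|x_0|$ large. By Lemma \ref{speed}, the solutions with data $V_0$ and $U_0(\cdot-x_0)$ have disjoint supports up to time $t$, so their sum is a solution. Hence
\begin{equation}\label{stable}
\sup_t\norm{U(t)}_{H^s}\le2M\qquad\text{for all }U_0\in C_c^\infty\text{ with }\norm{U_0}_{H^s}\le2b.
\end{equation}

Take a small nonzero $\Omega\in C_c^\infty(0,\infty)$. The formulas
\[
u_1^*=\Omega(|x|)x^\perp,\qquad h_1(\rho^*)=h_1(\bar\rho)-\int_{|x|}^\infty(\Omega^2+f\Omega)(r)\,r\,dr,
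\]
with $u_j^*=0$ and $h_j(\rho^*)=h_j(\bar\rho)$ for $j\ne1$, define a steady solution $U^*\in C_c^\infty$. We may assume $\norm{U^*}_{H^s}\le b$. Let $\phi\ne0$ be a small smooth radial function supported where $\Omega'(|x|)\ne0$, and put $\Theta_k=k^{-s-1}\phi\cos kx_1$ for $k\ge1$. Let $U^k$ be the solution whose data are $U^*$ with $\na^\perp\Theta_k$ added to $u_1^*$. Then \eqref{stable} applies to $U^k$.

Fix $T$. By \eqref{L2} and interpolation, $U^k\to U^*$ in $C([0,T];H^{s'})$ for $2<s'<s$. So the inverse $Y_k$ of the time $T$ flow of $u_1^k$ converges in $C^1$ to the map $Y$ that rotates $x$ by the angle $-T\Omega(|x|)$. By \eqref{pv},
\[
q_1^k(T)=q_1^*\circ Y_k+g_k,\qquad g_k=(\Delta\Theta_k/\rho_1^*)\circ Y_k.
\]
The $H^s$ estimate for the transport equation bounds $q_1^*\circ Y_k$ in $H^s$, uniformly in $k$. This sequence therefore converges in $H^{s-1}$ to $q_1^*\circ Y=q_1^*$. Hence $\limsup_k\norm{g_k}_{H^{s-1}}\le C_M$, with $C_M$ independent of $T$.

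The Jacobian of $Y_k$ is a ratio of densities, so it is comparable to $1$. Thus $\norm{g_k}_2\ls k^{1-s}$. Write $Y=(Y^1,Y^2)$. Then $\na Y^1=T\Omega'(|x|)Y^2x/|x|+O(1)$. A change of variables and the Riemann--Lebesgue lemma give, for large $T$,
\[
\liminf_kk^{s-2}\norm{\na g_k}_2\gtrsim\norm{\phi\na Y^1}_2\gtrsim T.
\]
These constants do not depend on $T$. The interpolation inequality $\norm{\na g_k}_2^{s-1}\le\norm{g_k}_2^{s-2}\norm{g_k}_{H^{s-1}}$ now gives $T^{s-1}\ls C_M$. This is false for large $T$.
\end{proof}

\section{Application to the multilayer shallow water system}\label{app}

Consider $N$ layers over a flat bottom, with a free surface. Number them from the top. Let their constant mass densities be $0<\varrho_1<\dots<\varrho_N$ and their thicknesses be $b_j$. With gravity $g>0$, the equations are
\begin{equation}\label{sw}
\begin{cases}
\p_tb_j+\Div(b_ju_j)=0,\\
\displaystyle\p_tu_j+u_j\cdot\na u_j+fu_j^\perp+g\na\Big(\sum_{k<j}\frac{\varrho_k}{\varrho_j}b_k+\sum_{k\ge j}b_k\Big)=-\kappa_ju_j.
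\end{cases}
\end{equation}
For the local theory see \cite{Mo,Du}. Linear bottom drag corresponds to $\kappa_N>0$ and $\kappa_1=\dots=\kappa_{N-1}=0$.

Put $\rho_j=\varrho_jb_j$. Then \eqref{sw} is \eqref{sys} with
\[
W=\frac g2\sum_{j,k}\frac{\rho_j\rho_k}{\max\{\varrho_j,\varrho_k\}}=\frac g2\sum_{m=1}^N\Big(\frac1{\varrho_m}-\frac1{\varrho_{m+1}}\Big)(\rho_1+\dots+\rho_m)^2,
\]
where $1/\varrho_{N+1}=0$. Thus $H=\mathsf L^T\mathsf D\mathsf L$, where $\mathsf D$ is positive diagonal and $\mathsf L$ is the lower triangular matrix of ones. In particular $H$ is positive definite.

Since $\mathsf L^{-1}$ is bidiagonal, the matrix $(\bar R\bar H)^{-1}=\mathsf L^{-1}\mathsf D^{-1}\mathsf L^{-T}\bar R^{-1}$ is tridiagonal, and its entries next to the diagonal are nonzero. If $\zeta$ solves its eigenvalue equation and $\zeta_N=0$, then the rows, read from the last one upward, give $\zeta=0$. So every eigenvector has $\zeta_N\ne0$, and every eigenspace is one-dimensional. This proves \asmp{S}, and it proves \asmp{KS} whenever $\kappa_N>0$.

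By Theorem \ref{T1}, for any positive rest thicknesses and any $f$, drag in the bottom layer alone gives global classical solutions for all small perturbations of rest. The $N-1$ upper potential vorticities are transported without any damping. If $N\ge2$, Theorem \ref{T3} shows that generic small solutions are unbounded in $H^s$.

\appendix

\section{Local theory}\label{lwp}

For $\theta\in\mathbb S^1$, split each velocity increment $\dot u_j$ along $\theta$ and $\theta^\perp$. The matrix $\sum_k\theta_kA^k(U)$ then splits into the blocks $\cA(U,\theta)$ and $\diag(u_j\cdot\theta)$. It is symmetric with respect to the quadratic form
\[
\dot n\cdot H(\rho)\dot n+\sum_j\rho_j|\dot u_j|^2+2\sum_j(u_j\cdot\theta)\,\dot n_j\,(\dot u_j\cdot\theta).
\]
For $|U|\le\eps_*$ with $\eps_*$ small, this form is a small perturbation of a constant positive definite one. So \eqref{qsys} has a smooth symbolic symmetrizer, as in \cite{Mo,Du}. We use the following standard consequences \cite[Chapters 5--7]{Me}, \cite[Chapter 5]{Tay}, which hold for plane waves as well.

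For $s>2$ and $U_0\in H^s$ with $\norm{U_0}_\infty<\eps_*$, there is a unique local solution in $C_tH^s\cap C^1_tH^{s-1}$. It continues as long as $\norm U_{H^s}$ stays bounded and $\norm U_\infty$ stays away from $\eps_*$. There is an energy $E_s\approx\norm U_{H^s}^2$ with
\begin{equation}\label{Hs}
E_s'\le C_s(1+\norm{\na U}_\infty)E_s.
\end{equation}
If $U$ is Lipschitz, $|U|\le\eps_*$, and $V\in C_tL^2$ solves $\p_tV+\sum_kA^k(U)\p_{x_k}V=\mathsf MV$ with a bounded matrix $\mathsf M(t,x)$, then
\begin{equation}\label{L2}
\norm{V(t)}_2\ls\norm{V(0)}_2\exp\Big(C\int_0^t\big(1+\norm{\p U}_\infty+\norm{\mathsf M}_\infty\big)dt'\Big).
\end{equation}
This applies to the difference $V=U'-U$ of two classical solutions.

\begin{lem}\label{speed}
There is $C_*>0$ with the following property. Let $U,U'$ be classical solutions, with $|U|\le\eps_*$. If they agree initially for $|x-x_0|\le L$, then they agree for $|x-x_0|<L-C_*t$.
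\end{lem}
\begin{proof}
Apply \eqref{L2} to $V=e^{-k|x-x_0|}(U'-U)$ with $k\ge1$. Here $\norm{\mathsf M}_\infty\le Ck+C'$, and only $C'$ depends on the solutions. So $\norm{V(t)}_2\le C''e^{k(C_*t-L)}$, with $C''$ independent of $k$. Let $k\to\infty$.
\end{proof}

\section{Analytic tools}

\begin{lem}\label{calc}
Let $\mathfrak p,\mathfrak q$ be matrix symbols supported in a fixed ball in $\eta$, and put $|\mathfrak p|=\sup_x\norm{\mathfrak p(x,\cdot)}_{C^6}$. Then
\begin{gather}
|\Op(\mathfrak p)g(x)|\ls\norm{\mathfrak p(x,\cdot)}_{C^6}\int\la^2\langle\la(x-x')\rangle^{-6}|g(x')|\,dx',\label{kernel}\\
\Op(\mathfrak p)\Op(\mathfrak q)=\Op(\mathfrak{pq})+O\big(\la^{-1}|\mathfrak p||\na_x\mathfrak q|\big),\label{comp1}\\
\Op(\mathfrak p)\Op(\mathfrak q)=\Op\big(\mathfrak{pq}+(i\la)^{-1}\na_\eta\mathfrak p\cdot\na_x\mathfrak q\big)+O\big(\la^{-2}|\mathfrak p||\na_x^2\mathfrak q|\big),\label{comp2}\\
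\begin{aligned}
\Op(\mathfrak p)^*&=\Op(\mathfrak p^*)+O\big(\la^{-1}|\na_x\mathfrak p|\big)\\
&=\Op\big(\mathfrak p^*+(i\la)^{-1}\na_x\cdot\na_\eta\mathfrak p^*\big)+O\big(\la^{-2}|\na_x^2\mathfrak p|\big).
\end{aligned}\label{adj}
\end{gather}
For $m\in C_c^\infty(\R^2)$ and $1\le p<\infty$, uniformly in $\la$,
\begin{equation}\label{comm}
\norm{[b\cdot\na,\Op(m)]g}_p\ls\norm{\na b}_{2p}\norm g_{2p}.
\end{equation}
\end{lem}
\begin{proof}
The kernel of $\Op(\mathfrak p)$ is $\la^2k_{\mathfrak p}(x,\la(x-x'))$, where $k_{\mathfrak p}(x,\cdot)$ is the inverse Fourier transform of $\mathfrak p(x,\cdot)$. Integration by parts gives $|k_{\mathfrak p}(x,v)|\ls\norm{\mathfrak p(x,\cdot)}_{C^6}\langle v\rangle^{-6}$, hence \eqref{kernel}. The kernel of the product is
\[
\int\la^4k_{\mathfrak p}(x,\la(x-x''))\,k_{\mathfrak q}(x'',\la(x''-x'))\,dx''.
\]
Expand $k_{\mathfrak q}$ in its first argument about $x$, to order zero or one, and use $vk_{\mathfrak p}=ik_{\na_\eta\mathfrak p}$. Young's inequality bounds the remainders and gives \eqref{comp1}--\eqref{comp2}. The same expansion of the adjoint kernel $\la^2k_{\mathfrak p^*}(x',\la(x-x'))$ gives \eqref{adj}.

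If $k$ is the convolution kernel of $\Op(m)$, the commutator in \eqref{comm} equals
\[
\int(b(x)-b(x-v))\cdot\na k(v)\,g(x-v)\,dv+k*(g\Div b).
\]
Since $\norm{b-b(\cdot-v)}_{2p}\le|v|\norm{\na b}_{2p}$, the Minkowski and H\"older inequalities give \eqref{comm}.
\end{proof}

\begin{lem}\label{stri}
Let $\tau^0(\eta)=\tau_\alpha(U^0,\eta)$ for a small constant state $U^0$. On any interval $J$ with left endpoint $t_0$, uniformly in $U^0$,
\[
\norm{\Op(\tilde\chi)g}_{L^4(J;L^\infty)}\ls\la^{3/4}\Big(\norm{g(t_0)}_2+\norm{(\p_t+i\la\Op(\tau^0))g}_{L^1(J;L^2)}\Big).
\]
\end{lem}
\begin{proof}
By scaling we may take $\la=1$. On the support of $\tilde\chi$, the function $\tau^0$ is a small smooth perturbation of $\pm c|\eta|$. So its Hessian has an eigenvalue bounded away from zero. A partition of unity and van der Corput's lemma give
\[
\Big|\int e^{i(x\cdot\eta-t\tau^0(\eta))}|\tilde\chi(\eta)|^2\,d\eta\Big|\ls|t|^{-1/2}.
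\]
The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality from $L^{4/3}_t$ to $L^4_t$ give the homogeneous estimate. Duhamel's formula gives the general case.
\end{proof}

\end{document}
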